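\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The parametric Moser--Bernstein theorem]{On the exact range of the parametric Moser--Bernstein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
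Let $X\subset\R^{n+k}$, $n\ge2$, be a closed $n$-dimensional set that is stationary for the area. We prove that if $X$ is Lipschitz normally embedded at infinity and is asymptotically flat along one sequence of scales, then $X$ is an affine subspace. Neither definability nor a volume bound is assumed. We also prove that Lipschitz regularity at infinity alone forces $X$ to be affine exactly when $n=2$, or $n=3$ and $k\le3$. Finally, we answer a question of Sampaio and da Silva in the negative: for every $n\ge14$ there is a smooth non-flat area-minimizing hypersurface of $\R^{n+1}$ that is bi-Lipschitz homeomorphic to $\R^n$. It comes from a singular area-minimizing hypercone in $\R^{15}$ whose link is a sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An entire minimal graph in $\R^{n+1}$ need not be a hyperplane when $n\ge8$ (see \cite{BDG}). By a theorem of Moser \cite{Moser}, it is a hyperplane in every dimension if its gradient is bounded. Such a graph is bi-Lipschitz homeomorphic to $\R^n$, and Sampaio and da Silva asked whether this property is already enough.

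\begin{question}[Question 1 in \cite{SS}]\label{question}
Must a smooth minimal hypersurface of $\R^{n+1}$ that is bi-Lipschitz homeomorphic to $\R^n$ be a hyperplane?
\end{question}

The analogous question for complex analytic sets has a positive answer (see \cite{FS} and \cite{Sampaio23}). In the real case, the main theorem of \cite{SS} gives a partial answer.

\begin{theorem}[Theorem 4.1 in \cite{SS}]\label{thm:SS}
Let $X\subset\R^{n+k}$ be closed, connected and of Hausdorff dimension $n$, and suppose that it satisfies the monotonicity formula at some point. Then $X$ is affine if and only if its density at infinity is $1$. This happens if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $X$ is definable in an o-minimal structure;
\item[(b)] its tangent cone at infinity $C(X,\infty)$ is a linear subspace;
\item[(c)] $X$ is Lipschitz regular, Lipschitz normally embedded (LNE), or blow-spherical regular at infinity.
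\end{itemize}
\end{theorem}

In this article we remove (a) from the two Lipschitz statements, and we find all the dimensions in which Lipschitz regularity makes (b) unnecessary. We work with \emph{stationary sets} (Definition \ref{def:stationary}). They include the properly embedded minimal submanifolds, the area-minimizing sets and the complex analytic sets for which Theorem \ref{thm:SS} was designed. Some restriction of this kind is needed, since (a) cannot be removed if one assumes only the monotonicity formula at one point (Example \ref{ex:zigzag}).

We measure the flatness of $X$ at scale $t$ by
$$
\beta_X(t)=\frac1t\,\inf_P\ \sup_{x\in X,\ |x|<t}\dist(x,P),
$$
where $P$ runs over the $n$-dimensional linear subspaces.

\begin{customthm}{\ref{thm:main}}
Let $X\subset\R^{n+k}$ be a stationary set of dimension $n\ge2$. The following are equivalent:
\begin{itemize}
\item[(1)] $X$ is an affine subspace;
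\item[(2)] $X$ is Lipschitz regular at infinity and $\liminf_{t\to\infty}\beta_X(t)=0$;
\item[(3)] $X$ is LNE at infinity and $\liminf_{t\to\infty}\beta_X(t)=0$;
\item[(4)] the density of $X$ at infinity is $1$.
\end{itemize}
\end{customthm}

The condition on $\beta_X$ holds whenever $C(X,\infty)$ lies in an $n$-dimensional subspace, and so it follows from (a) and (b).

In \cite{SS}, definability supplies both a volume bound and a way of counting the sheets of $X$ at infinity. We replace it by Theorem \ref{thm:allard}, a version of Allard's theorem in which the LNE condition takes the place of every hypothesis on the volume. Its proof uses a variant of the doubling theorem of Colding and Minicozzi \cite{CM}, who obtained a Bernstein theorem for \emph{stable} two-sided hypersurfaces whose height grows at most like $|x|^\alpha$, $\alpha<1$.

Our second result settles when both (a) and (b) can be dropped.

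\begin{customthm}{\ref{thm:range}}
Let $n\ge2$ and $k\ge1$. The following are equivalent:
\begin{itemize}
\item[(1)] every $n$-dimensional stationary set in $\R^{n+k}$ that is Lipschitz regular at infinity is an affine subspace;
\item[(2)] $n=2$, or $n=3$ and $k\le3$.
\end{itemize}
When (2) fails, there is a counterexample that is definable and bi-Lipschitz homeomorphic to $\R^n$.
\end{customthm}

In particular, the answer to Question \ref{question} is positive for $n\le3$. The counterexamples in Theorem \ref{thm:range} are built from cones over classical minimal spheres, and they are singular. Smooth ones exist for all $n\ge3$ and $k\ge7$ (Example \ref{ex:smooth3}). Smooth hypersurfaces are harder to find, and we prove the following.

\begin{customthm}{\ref{thm:counter}}
There is a non-flat area-minimizing hypercone in $\R^{15}$ whose link is a smooth hypersurface diffeomorphic to $\Sp^{13}$. For every $n\ge14$ there is a smooth, properly embedded, non-flat, area-minimizing hypersurface of $\R^{n+1}$ that is bi-Lipschitz homeomorphic to $\R^n$.
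\end{customthm}

Minimal hyperspheres of the kind that we use were constructed by Hsiang \cite{Hsiang}, Ferus and Karcher \cite{FK}, and Hsiang and Sterling \cite{HSt}, who showed that many of their cones are stable. Ilmanen and White \cite{IW} asked whether such cones can minimize area. Recently Cui \cite{Cui} showed that they can, by combining Lawlor's criterion \cite{Lawlor} with a theorem of Howard \cite{Howard} and the numerical curvature estimates of \cite{HSt}. His cones have dimension at least $32$, and with Subsection \ref{sub:smoothing} below they would answer Question \ref{question} for $n\ge32$. We use the same two geometric tools. To reach dimension $14$ we take the multiplicities of the principal curvatures into account, a refinement suggested in \cite{Cui}, and we prove the curvature bounds with explicit barriers. No numerical integration is needed.

Two cases are not settled here. We do not know the answer to Question \ref{question} for smooth hypersurfaces when $4\le n\le13$. We also do not know whether (a) can be removed from the blow-spherical case of Theorem \ref{thm:SS} for stationary sets.

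\section{Preliminaries}

Throughout, $n\ge2$, subsets of Euclidean space carry the Euclidean distance, $B_r(q)$ is the open ball, and $B_r=B_r(0)$. The volume of the unit ball of $\R^n$ is $\omega_n$.

\subsection{Lipschitz conditions at infinity}

A {\bf lipeomorphism} is a bi-Lipschitz homeomorphism.

\begin{definition}
Let $X\subset\R^{n+k}$ be a closed set of dimension $n$.
\begin{itemize}
\item $X$ is {\bf Lipschitz regular at infinity} if $X\setminus K$ is lipeomorphic to $\R^n\setminus K'$ for some compact sets $K$ and $K'$.
\item $X$ is {\bf $L$-LNE in} a set $B$ if any $x,y\in X\cap B$ are joined in $X$ by a path of length at most $L|x-y|$.
\item $X$ is {\bf LNE at infinity} if, for some $L$ and some compact set $K$, any $x,y\in X\setminus K$ are joined in $X\setminus K$ by such a path.
\end{itemize}
\end{definition}

We can enlarge $K'$ to a ball, so Lipschitz regularity at infinity implies LNE at infinity.

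\begin{remark}\label{rem:bilip}
The cone over a compact smooth submanifold of the unit sphere that is diffeomorphic to $\Sp^{n-1}$ is lipeomorphic to $\R^n$. An injective map $\R^n\to\R^{n+k}$ that is locally bi-Lipschitz, and bi-Lipschitz outside a compact set, is bi-Lipschitz.
\end{remark}

\subsection{Stationary sets}

\begin{definition}\label{def:stationary}
A nonempty, closed, countably $n$-rectifiable set $X\subset\R^{n+k}$ is a {\bf stationary set} of dimension $n$ if the measure $\mu=\mathcal H^n|_X$ is locally finite, has support $X$, and satisfies $\int\dv_XZ\,d\mu=0$ for every compactly supported $C^1$ vector field $Z$.
\end{definition}

Put $\theta(X,q,r)=\mu(B_r(q))/(\omega_nr^n)$. We use the following standard facts (see \cite{Allard} and \cite{Simon}).

\emph{Monotonicity.} The ratio $\theta(X,q,r)$ is nondecreasing in $r$. It is at least $1$ if $q\in X$, and it tends to $1$ as $r\to0$ for almost every $q\in X$. Its limit $\theta(X)\in[1,\infty]$ as $r\to\infty$ does not depend on $q$, and is the {\bf density at infinity}.

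\emph{Compactness.} A sequence of stationary sets with locally bounded volumes has a subsequence converging to a stationary integral varifold. The sets converge to its support locally in Hausdorff distance. Limits of blow-ups and of blow-downs are cones.

\emph{Constancy.} A stationary varifold in a ball that is supported in an $n$-plane is a constant multiple of that plane.

\subsection{The regularity radius}

We use a regularity scale in the spirit of \cite{CN}. For $q\in X$, let $r_X(q)$ be the supremum of the $\rho>0$ such that $X\cap B_\rho(q)$ is a smooth submanifold and
$$
\dist(y-x,T_xX)\le|y-x|^2/\rho\qquad\text{for all }x,y\in X\cap B_\rho(q).
$$
We set $r_X(q)=0$ if there is no such $\rho$. This radius scales like a length and has the following properties.
\begin{itemize}
\item[(R1)] Either $X$ is affine and $r_X\equiv\infty$, or $r_X$ is finite and $1$-Lipschitz.
\item[(R2)] If $r_X(q)\ge\rho$, then in $B_{\rho/100}(q)$ the set $X$ is a single graph over $T_qX$, with uniform scale-invariant bounds on all derivatives.
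\item[(R3)] There are $\delta,\gamma>0$, depending only on $n$ and $k$, such that $q\in X$ and $\theta(X,q,\rho)\le1+\delta$ imply $r_X(q)\ge\gamma\rho$.
\end{itemize}
Property (R1) is immediate. For (R2), the defining inequality bounds the second fundamental form and excludes a second sheet, and elliptic estimates do the rest. Property (R3) is Allard's regularity theorem. It shows that $r_X>0$ almost everywhere, and that $X$ is affine if $\theta(X)=1$.

\section{Allard's theorem for Lipschitz normally embedded sets}

In this section $P$ is an $n$-dimensional linear subspace of $\R^{n+k}$.

\begin{theorem}\label{thm:allard}
Given $L\ge1$ and $\eta>0$, there is $\epsilon=\epsilon(n,k,L,\eta)>0$ with the following property. Let $X\ni0$ be a stationary set of dimension $n$ that is $L$-LNE in $B_{10}$ and satisfies
\begin{equation}\label{eq:flat}
\dist(x,P)\le\epsilon\qquad\text{for all }x\in X\cap B_{10}.
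\end{equation}
Then $\theta(X,0,1)\le1+\eta$.
\end{theorem}

A catenoid with a small neck shows that the LNE hypothesis is needed. We denote the tilt of $X$ and its maximal function by
$$
e(x)=\|\pi_{T_xX}-\pi_P\|,\qquad e^*(q)=\sup_{0<\rho\le1}\frac1{\mu(B_\rho(q))}\int_{B_\rho(q)}e\,d\mu,
$$
where $\pi$ stands for orthogonal projection and the norm is the Hilbert--Schmidt norm.

\subsection{Volume doubling}

The next lemma is a variant of \cite[Theorem 1.1]{CM}, and its proof uses a barrier of the same type.

\begin{lemma}\label{lem:doubling}
For each $\sigma\in(0,1]$ there are $\epsilon,C>0$, depending only on $n,k,\sigma$, such that every stationary set satisfying \eqref{eq:flat} has $\mu(B_4)\le C\mu(B_\sigma(p))$ for all $p\in X\cap B_1$.
\end{lemma}

\begin{proof}
Move $p$ to the origin and use coordinates $(x,y)\in P\times P^\perp$. Then $|y|\le2\epsilon$ on $X\cap B_9$, and it suffices to bound $\mu(B_5)$. Let $g$ be a smooth function on $P$ equal to $|x|^{-n}-7^{-n}$ for $|x|\ge\sigma/2$. Put $f=g(x)+\lambda|y|^2$. Where $\sigma/2\le|x|\le9$ we have
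$$
\dv_X\nabla f\ge2n|x|^{-n-2}-C(n,\sigma)e+\lambda e^2\ge9^{-n-2},
$$
provided $\lambda=\lambda(n,\sigma)$ is large. If $\epsilon$ is small, this holds on $X\cap B_9\setminus B_\sigma$, and moreover $f<0$ on $X\cap B_9\setminus B_8$. We test stationarity with $f_+^2\nabla f$, cut off in $B_9\setminus B_8$, and obtain
$$
\int_{B_9}f_+^2\,\dv_X\nabla f\,d\mu\le0.
$$
Since $f\ge5^{-n}-7^{-n}$ on $X\cap B_5\setminus B_\sigma$, this gives $\mu(B_5\setminus B_\sigma)\le C\mu(B_\sigma)$.
\end{proof}

\subsection{A lower bound for the tilt}

The next lemma is where the LNE condition enters. It says that a point of small regularity radius has a definite amount of maximal tilt nearby, carried by points of comparable radius.

\begin{lemma}\label{lem:gap}
There is $M=M(n,k,L)\ge2$ with the following property. Let $X$ be a stationary set that is $L$-LNE in $B_1(p)$, where $p\in X$ and $0<r_X(p)\le1/M$. Put
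$$
N(p)=\{q\in X:\ |q-p|\le Mr_X(p),\ r_X(q)\ge r_X(p)/M\}.
$$
Then $\int_{N(p)}e^*d\mu\ge r_X(p)^n/M$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for $M=j$, for every $j\ge2$. After rigid motions and dilations, we have stationary sets $X_j\ni0$ that are $L$-LNE in $B_j$, with $r_{X_j}(0)=1$ and
\begin{equation}\label{eq:smalltilt}
\int_{B_j\cap\{r_{X_j}\ge1/j\}}e_j^*\,d\mu_j\longrightarrow0.
\end{equation}
At smooth points $e_j\le e_j^*$. So (R2) and \eqref{eq:smalltilt} give the following.
\begin{itemize}
\item[($*$)] If $q_j\in X_j$ tends to $x\in P$ and $r_{X_j}(q_j)\ge a>0$, then $X_j\to P$ smoothly, with multiplicity one, on compact subsets of $B_{a/100}(x)$.
\end{itemize}

Fix $\rho_0=1/200$. Define
$$
m_j(q,\rho)=\int(\rho^2-|x-q|^2)_+^2\,d\mu_j(x),
$$
and for $q\in X_j$ define $R_j(q)>0$ by $m_j(q,R_j(q))=m_j(0,\rho_0)$. The function $R_j$ is $1$-Lipschitz, because $m_j(q',\rho+|q-q'|)\ge m_j(q,\rho)$. It is $C^1$ on the smooth part of $X_j$, by the implicit function theorem.

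\begin{claim}\label{cl:radius}
We have $\sup R_j\le\rho_0+o(1)$. If $R_j(q_j)\to\rho_0$, then $r_{X_j}(q_j)\ge a:=\gamma\rho_0/4$ for large $j$.
\end{claim}

\begin{proof}
By Fubini's theorem,
$$
m_j(q,\rho)=4\omega_n\rho^{n+4}\int_0^1\sigma^{n+1}(1-\sigma^2)\,\theta(X_j,q,\sigma\rho)\,d\sigma.
$$
Let $c_n\rho^{n+4}$ be the value of the right side when $\theta\equiv1$. By ($*$) at the origin, $m_j(0,\rho_0)\to c_n\rho_0^{n+4}$. The first assertion follows since $\theta\ge1$. If $R_j(q_j)\to\rho_0$, then monotonicity forces $\theta(X_j,q_j,R_j(q_j)/2)\to1$, and (R3) applies.
\end{proof}

\begin{claim}\label{cl:gradient}
For large $j$, we have $|\nabla R_j|\le2e_j^*$ on the smooth part of $X_j$.
\end{claim}

\begin{proof}
Let $v\in T_qX_j$ be a unit vector, $\rho=R_j(q)\le1$, and $w(x)=(\rho^2-|x-q|^2)_+$. Let $v^\perp$ be the component of $v$ normal to $T_xX_j$. Stationarity, tested with $w^2v$, gives
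$$
\partial_vm_j=4\int w\,\langle x-q,v\rangle\,d\mu_j=4\int w\,\langle x-q,v^\perp\rangle\,d\mu_j.
$$
We have $|v^\perp|\le e_j(x)+e_j(q)$. Since $w$ is a nonincreasing function of $|x-q|$, we also have $\int we_j\,d\mu_j\le e_j^*(q)\int w\,d\mu_j$. Hence
$$
|\partial_vm_j|\le8\rho\,e_j^*(q)\int w\,d\mu_j=2e_j^*(q)\,\partial_\rho m_j,
$$
and the claim follows by implicit differentiation.
\end{proof}

Let $P'$ be the set of $x\in P$ for which there are $q_j\in X_j$ with $q_j\to x$ and $R_j(q_j)\to\rho_0$. It contains $0$. If $x\in P'$, then Claim \ref{cl:radius} and ($*$) show that $X_j\to P$ smoothly in $B_{a/100}(x)$. By Claim \ref{cl:gradient} and \eqref{eq:smalltilt}, $\nabla R_j\to0$ in $L^1$ there. As $R_j$ is $1$-Lipschitz, $R_j\to\rho_0$ locally uniformly in this ball. Thus $P\cap B_{a/100}(x)\subset P'$. Since $a$ is fixed, $P'=P$.

It follows that $X_j\to P$ smoothly, with multiplicity one, on compact subsets of $\{\dist(\cdot,P)<a/100\}$. Every point of $X_j\cap B_2$ is joined to $0$ by a path in $X_j\cap B_{2L}$. For large $j$, such a path cannot meet $\{\dist(\cdot,P)=a/200\}$. So $X_j\cap B_2$ lies in a graph that tends to $P$ in $C^2$. Then $r_{X_j}(0)\ge2$ for large $j$, a contradiction.
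\end{proof}

\subsection{Proof of Theorem \ref{thm:allard}}

We may assume that $X$ is not affine. Write $r=r_X$, and let $C$ denote constants that depend only on $n,k,L$. Put
$$
S=\{p\in X\cap B_1:\ 0<r(p)\le1/M\}.
$$
If $p\in S$ and $q\in N(p)$, then $q\in B_2$, $|p-q|\le M^2r(q)$, and $r(p)\ge r(q)/(M+1)$ by (R1). For fixed $q$, the set of such $p$ is therefore covered by $C$ balls of radius $r(q)/(100(M+1))$ centered in it. By (R2), its measure is at most $Cr(q)^n$. Lemma \ref{lem:gap} and Fubini's theorem give
$$
\mu(S)\le M\int_Sr(p)^{-n}\int_{N(p)}e^*(q)\,d\mu(q)\,d\mu(p)\le C\int_{B_2}e^*d\mu.
$$
By Besicovitch's covering theorem, the centered maximal operator of any Radon measure is bounded on $L^2$, with a dimensional constant. Also, the tilt inequality \cite[Lemma 22.2]{Simon} gives
$$
\int_{B_3}e^2d\mu\le C\int_{B_4}\dist(x,P)^2d\mu\le C\epsilon^2\mu(B_4).
$$
With Lemma \ref{lem:doubling}, we conclude that
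$$
\mu(S)\le C\mu(B_2)^{1/2}\Big(\int_{B_3}e^2d\mu\Big)^{1/2}\le C\epsilon\,\mu(B_4)\le C\epsilon\,\mu(B_1).
$$
Since $r>0$ almost everywhere, for small $\epsilon$ there is a point $p\in X\cap B_1$ with $r(p)>1/M$. Now (R2) and Lemma \ref{lem:doubling}, with $\sigma=1/(100M)$, give $\mu(B_4)\le C$.

Finally, take any sequence $X_j$ satisfying the hypotheses with $\epsilon_j\to0$, and let $p_j$ be the points just found. By compactness and constancy, a subsequence converges in $B_4$ to a multiple of $P$. The multiplicity is $1$, because $X_j$ is a single graph with uniform bounds near $p_j$. So $\theta(X_j,0,1)\to1$, which proves the theorem. \qed

\section{Parametric Bernstein theorems}

\subsection{Removing definability}

\begin{theorem}\label{thm:main}
Let $X\subset\R^{n+k}$ be a stationary set of dimension $n\ge2$. The following are equivalent:
\begin{itemize}
\item[(1)] $X$ is an affine subspace;
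\item[(2)] $X$ is Lipschitz regular at infinity and $\liminf_{t\to\infty}\beta_X(t)=0$;
\item[(3)] $X$ is LNE at infinity and $\liminf_{t\to\infty}\beta_X(t)=0$;
\item[(4)] $\theta(X)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and $(4)\Rightarrow(1)$ follows from (R3).

\medskip
\noindent$(3)\Rightarrow(4)$. There are $t_j\to\infty$ and a subspace $P$ such that $X_j=X/t_j$ satisfies \eqref{eq:flat} with $\epsilon_j\to0$. The set $X$ is unbounded by monotonicity, and it is path connected outside a compact set. So for large $j$ there is $q_j\in X_j$ with $|q_j|=1/2$, and $X_j$ is $L$-LNE in $B_{1/4}(q_j)$ with $L$ independent of $j$. Theorem \ref{thm:allard}, applied to $40(X_j-q_j)$, gives
$$
\theta(X_j,q_j,1/40)\to1.
$$
By Lemma \ref{lem:doubling}, the volumes of $X_j\cap B_4$ are bounded. Hence a subsequence converges in $B_4$ to a multiple of $P$, and the last display shows that the multiplicity is $1$. Therefore $\theta(X)=\lim\theta(X_j,0,1)=1$.
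\end{proof}

\subsection{Removing the hypothesis on the tangent cone}

\begin{theorem}\label{thm:range}
Let $n\ge2$ and $k\ge1$. The following are equivalent:
\begin{itemize}
\item[(1)] every $n$-dimensional stationary set in $\R^{n+k}$ that is Lipschitz regular at infinity is an affine subspace;
\item[(2)] $n=2$, or $n=3$ and $k\le3$.
\end{itemize}
When (2) fails, there is a counterexample that is definable in $\R_{\rm an}$ and lipeomorphic to $\R^n$.
\end{theorem}

We rescale lipeomorphisms as in \cite{Sampaio16}. The reduction to minimal $2$-spheres follows the classical treatment of graphs in \cite{Almgren}, \cite{Barbosa} and \cite{FC}. Theorem \ref{thm:allard} provides the multiplicity one that is automatic for Lipschitz graphs.

\begin{proof}
$(2)\Rightarrow(1)$. Let $\mathcal C$ be the class of $n$-dimensional stationary sets in $\R^{n+k}$ that are cones with vertex $0$ and are lipeomorphic to $\R^n$.

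\begin{claim}\label{cl:limits}
Let $t_j\to\infty$. Suppose that $X_j=X/t_j$, where $X$ is stationary and Lipschitz regular at infinity, or that $X_j=t_j(X-q)$, where $q\in X\in\mathcal C$. Then a subsequence of $X_j$ converges, with multiplicity one, to an element of $\mathcal C$.
\end{claim}

\begin{proof}
The Lipschitz parametrization of $X$ gives local volume bounds for $X_j$. So a subsequence converges to a stationary integral cone $V$. By the Arzel\`a--Ascoli theorem, the rescaled parametrizations subconverge to a lipeomorphism from $\R^n$ onto the support $Y$ of $V$.

At almost every $x\in Y\setminus\{0\}$, the varifold $V$ has a tangent plane, and by monotonicity the blow-ups of $Y$ at $x$ converge to this plane locally in Hausdorff distance. Choose $x_j\in X_j$ with $x_j\to x$. The sets $X_j$ are uniformly LNE near $x$. So for small $\rho$ and large $j$, Theorem \ref{thm:allard} gives $\theta(X_j,x_j,\rho)\le3/2$. The multiplicity of $V$ at $x$ is then at most $3/2$, and so it is $1$.
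\end{proof}

\begin{claim}\label{cl:cones}
Let $Y=Y_0\times\R^{n-d}\in\mathcal C$, where $Y_0\subset\R^{d+k}$. If $d\le2$, or if $d=3$ and $k\le3$, then $Y$ is a linear subspace.
\end{claim}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. By Claim \ref{cl:limits}, at each point outside $\{0\}\times\R^{n-d}$ the set $Y$ has a multiplicity one tangent cone in $\mathcal C$. This cone is invariant under translations in one more direction, so it is a plane. By (R3), the link $\Gamma=Y_0\cap\Sp^{d+k-1}$ is a compact, smooth, embedded minimal submanifold of dimension $d-1$. Since $Y$ is a topological manifold and
$$
H_i(Y,Y\setminus\{0\})\cong\widetilde H_{i-1-(n-d)}(\Gamma),
$$
the link has the integral homology of $\Sp^{d-1}$.

If $d=1$, then $\Gamma$ consists of two points, which are antipodal by stationarity. If $d=2$, it is one great circle. If $d=3$, it is an embedded minimal $2$-sphere in $\Sp^5$. By Calabi's theorem \cite{Calabi}, a minimal $2$-sphere spans a great sphere of even dimension, so $\Gamma$ lies in a great $\Sp^4$. Its normal bundle there is trivial, because it is embedded. By Ruh's theorem \cite{Ruh}, a minimal $2$-sphere in $\Sp^4$ with trivial normal bundle is totally geodesic.
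\end{proof}

By the two claims, with $d=n$, a blow-down of $X$ is a plane of multiplicity one. So $\theta(X)=1$ and $X$ is affine.

\medskip
\noindent$(1)\Rightarrow(2)$. Suppose that (2) fails. If $n\ge4$, let $\Gamma\subset\Sp^4$ be one of Hsiang's embedded non-equatorial minimal $3$-spheres \cite{Hsiang}, and take the product of the cone over $\Gamma$ with $\R^{n-4}$. If $n=3$ and $k\ge4$, take the cone over the Bor\r{u}vka sphere $\Phi\colon\Sp^2\to\Sp^6$. Here $\Phi(\omega)$ is the normalized zonal spherical harmonic of degree $3$ with pole $\omega$. This is a minimal embedding that multiplies the metric by $6$ (see \cite{Calabi}).

These sets are stationary and non-flat. They are lipeomorphic to $\R^n$ by Remark \ref{rem:bilip}. They are definable in $\R_{\rm an}$ because $\Gamma$ and $\Phi(\Sp^2)$ are compact and real analytic.
\end{proof}

\subsection{Some examples}

\begin{example}\label{ex:zigzag}
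Definability cannot be removed from Theorem \ref{thm:SS} in its original generality. Let $\varphi\colon[0,\infty)\to[-1,1]$ be continuous and piecewise smooth, with $\varphi=0$ on $[0,1]$ and
$$
\cos^{n-1}\varphi\,\sqrt{1+\rho^2\varphi'(\rho)^2}=2\qquad\text{for }\rho>1.
$$
By switching the sign of $\varphi'$ on a suitable discrete set, we can arrange that $\varphi\to0$ at infinity. The map $\rho\omega\mapsto\rho(\omega\cos\varphi(\rho),\sin\varphi(\rho))$, $\omega\in\Sp^{n-1}$, is a lipeomorphism from $\R^n$ onto a set $X\subset\R^{n+1}$. Its tangent cone at infinity is $\R^n\times\{0\}$, and $\theta(X,0,r)=\max\{1,2-r^{-n}\}$. So $X$ satisfies the monotonicity formula at $0$ in the sense of \cite{SS}, but it is not affine.
\end{example}

\begin{example}\label{ex:smooth3}
There is a smooth non-flat minimal submanifold of $\R^{10}$ lipeomorphic to $\R^3$. The construction is analogous to the resolution of the Lawson--Osserman cone in \cite{DY}. With $\Phi$ as above, consider
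$$
F(e^\tau\omega)=e^\tau\big(\omega\cos\varphi(\tau),\ \Phi(\omega)\sin\varphi(\tau)\big)\in\R^3\times\R^7 .
$$
By $SO(3)$-symmetry (see \cite{HL}), the image is minimal if the curve $(\tau,\varphi)$ is critical for $\int e^{3\tau}w\sqrt{d\tau^2+d\varphi^2}$, where $w=1+5\sin^2\varphi$. In arclength, the equations are
$$
\dot\tau=\cos\alpha,\qquad\dot\varphi=\sin\alpha,\qquad\dot\alpha=\frac{w'(\varphi)}{w(\varphi)}\cos\alpha-3\sin\alpha .
$$
The point $(\varphi,\alpha)=(0,0)$ is a saddle with eigenvalues $2$ and $-5$. Take the orbit that leaves it with $\varphi>0$. The derivative of $w\cos\alpha$ is $3w\sin^2\alpha$, so $w\cos\alpha>1$ along the orbit. Hence $0<\varphi<\pi$, $\cos\alpha>1/6$, and the orbit converges to $(\pi/2,0)$.

Thus $F$ is an injective immersion. It extends as a $C^1$ immersion to the origin, since $\varphi$ and $\alpha$ are $O(e^{2\tau})$ as $\tau\to-\infty$. Its image is then smooth by elliptic regularity. At infinity, $F$ differs from the lipeomorphism $\rho\omega\mapsto(0,\rho\Phi(\omega))$ by a map whose differential tends to $0$. By Remark \ref{rem:bilip}, $F$ is bi-Lipschitz. Products give examples for all $n\ge3$ and $k\ge7$.
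\end{example}

\section{Smooth counterexamples in codimension one}

\begin{theorem}\label{thm:counter}
There is a non-flat area-minimizing hypercone in $\R^{15}$ whose link is a smooth hypersurface diffeomorphic to $\Sp^{13}$. For every $n\ge14$ there is a smooth, properly embedded, non-flat, area-minimizing hypersurface of $\R^{n+1}$ that is lipeomorphic to $\R^n$.
\end{theorem}

The main step is the following proposition. The existence of a non-equatorial minimal hypersphere in $\Sp^{14}$ is known; what we need are the curvature bounds.

\begin{proposition}\label{prop:sphere}
There is a non-equatorial, smooth, embedded minimal hypersurface $\Sigma\subset\Sp^{14}$, diffeomorphic to $\Sp^{13}$, such that $|A|^2\le36$ and all principal curvatures lie in $[-5/2,5/2]$.
\end{proposition}

All decimal numbers in this section are exact.

\subsection{Reduction to an ordinary differential equation}

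Write the restriction to $\Sp^{13}$ of Cartan's isoparametric cubic on $\R^{14}$ as $\sin3\varphi$, with $\varphi\colon\Sp^{13}\to[-\pi/6,\pi/6]$. We recall its properties from \cite{Cartan}. The focal sets $\{\varphi=\pm\pi/6\}$ are smooth submanifolds of codimension $5$, and the distances to them are $\pi/6\mp\varphi$. Away from them $|\nabla\varphi|=1$, and on the level sets the Hessian of $\varphi$ has the eigenvalues $-\tan(\varphi+i\pi/3)$, $i=-1,0,1$, each with multiplicity $4$.

The map $(\omega,s)\mapsto(\omega/\cosh s,\tanh s)$ identifies $\Sp^{14}$ minus its poles with $\Sp^{13}\times\R$. The round metric becomes $\cosh^{-2}s$ times the product metric. Consider a hypersurface $\{\varphi(\omega)=u(s)\}$ with $|u|<\pi/6$, and put
$$
T=\tanh s,\qquad c=\frac{u'}{\sqrt{1+u'^2}},\qquad b=1-c^2,\qquad p=3\sqrt b\,\tan3u .
$$
Its principal curvatures in $\Sp^{14}$ are
$$
\kappa_*=(c'-Tc)\cosh s,\qquad\kappa_i=\big(\sqrt b\,\tan(u+i\pi/3)-Tc\big)\cosh s,
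$$
where $\kappa_*$ is counted once and each $\kappa_i$ four times. The three tangents have sum $3\tan3u$, and their squares have sum $9\tan^23u+6$. So the hypersurface is minimal if and only if $c'=13Tc-4p$, that is,
\begin{equation}\label{eq:ode}
u''=(1+u'^2)(13Tu'-12\tan3u).
\end{equation}
For a solution, define $\Lambda$ by
$$
b\Lambda=c'-p=13Tc-5p .
$$
Then $p=2.6Tc-0.2b\Lambda$ and $p'=9c-cp\Lambda$. Substituting, we find
\begin{equation}\label{eq:system}
c'=2.6Tc+0.8b\Lambda,\qquad b\Lambda'=G(c,T,\Lambda),
\end{equation}
where
$$
G(c,T,\Lambda)=(20.8T^2-32)c+(10.4+7.8c^2)T\Lambda+0.6cb\Lambda^2 .
$$
Moreover,
\begin{equation}\label{eq:curv}
\begin{aligned}
(1-T^2)|A|^2&=20.8T^2c^2+0.8(b\Lambda)^2+24b,\\
(1-T^2)\kappa_*^2&=(1.6Tc+0.8b\Lambda)^2 .
\end{aligned}
\end{equation}

\subsection{Barriers}

We will trap a solution with the polynomials
\begin{gather*}
\tau(c)=0.26+0.5c-0.12c^2,\qquad U(c)=0.087+0.675c-0.175c^2,\\
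W(c)=3-1.25c .
\end{gather*}
Both $\tau$ and $U$ increase on $[0,1]$, with $U(0.2)=0.215$ and $U(1)=0.587$. A dot now denotes $d/dc$. We also put
$$
E(c)=20.8c+(11.4+6.8c^2)W+0.6cbW^2+1.25b\,(2.6c+0.8bW).
$$

\begin{lemma}\label{lem:poly}
For $0\le c\le1$ we have
\begin{itemize}
\item[(i)] $\dot\tau\,(2.6c\tau+1.76b)<1-\tau^2$;
\item[(ii)] $G(c,\tau,2.2)>0$;
\item[(iii)] $20.8Uc^2+3.872b^2+24b<36(1-U)$ and $U<0.35(1+c^2)$.
\end{itemize}
For $0.2\le c\le1$ we have
\begin{itemize}
\item[(iv)] $1.3\dot U>1-U$ and $2.6c+0.8bW\ge2.6$;
\item[(v)] $UE<32c+bW$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The difference of the two sides is
$$
(0.0524-0.1756c+0.20464c^2)+c^3(0.1656-0.08928c),
$$
and the quadratic has negative discriminant.

(ii) We have
\begin{align*}
G(c,\tau,2.2)&=5.9488-16.24992c+7.124c^2+9.57808c^3-4.5552c^4+0.29952c^5\\
&\ge5.94-16.25c+7.12c^2+9.57c^3-4.56c^4 .
\end{align*}
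The last polynomial is convex on $[0,1]$. At $c=0.65$ its value exceeds $0.19$ and its derivative lies in $(0,0.13)$. So it is positive.

(iii) With $x=c-0.45$, the first difference is
$$
4.996-24.3c+36.2344c^2-14.04c^3-0.232c^4\ge0.1-0.31|x|+8x^2>0,
$$
as one sees by expanding in powers of $x$ and using $|x|\le0.55$. The second difference is $0.263-0.675c+0.525c^2$, which has negative discriminant.

(iv) The polynomials $1.3\dot U-1+U=-0.0355+0.22c-0.175c^2$ and $(1+c)W-3.25$ are concave, and are positive at $0.2$ and at $1$.

(v) We have
\begin{align*}
E&=37.2+13.95c+9.9c^2-c^3(13.7125-7.5c+2.1875c^2)\\
&\le37.2+c\,(13.95+9.9c-8.4c^2)\le37.2+17c,
\end{align*}
and
$$
32c+bW-U\,(37.2+17c)=-0.2364+c\,(4.161-7.965c+4.225c^2).
$$
This cubic is concave on $[0.2,0.6]$ and exceeds $0.3$ at both ends. It is positive for $c\ge0.6$, since the quadratic in parentheses always exceeds $0.4$.
\end{proof}

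\subsection{Construction of the minimal sphere}

For $0<\varepsilon\le0.3$, let $u$ be the maximal solution of \eqref{eq:ode} with $u(0)=0$ and $u'(0)=-\varepsilon$. It is odd. Let $s_1$ be the first positive zero of $u'$, and let $s_2$ be the first positive zero of $u$, when they exist.

\begin{lemma}\label{lem:start}
For $s>0$, up to and including $s_2$, we have $u''>0$, $\Lambda>0$ and $T^2<0.215$. (If $s_2$ does not exist, this holds for all $s>0$ in the domain.) The zero $s_1$ exists, depends continuously on $\varepsilon$, and satisfies $T(s_1)>0.26$. If $\varepsilon=0.3$, then $\Lambda(s_1)>2.2$.
\end{lemma}

\begin{proof}
Put $v=-u$ and $h=12\tan3v-13Tv'$, so that $v''=-(1+v'^2)h$ and $h(0)=0$. At a zero of $h$ where $v'>0$, we have $h'=(36\sec^23v-13(1-T^2))v'>0$. So $h>0$ while $v'>0$. Clearly $h>0$ afterwards, up to $s_2$. Thus $u''>0$, and $b\Lambda=c'-p>0$ because $p\le0$.

Let $\mathcal Lf=f''-13Tf'$, and recall the identity
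\begin{equation}\label{eq:sturm}
\big((f'g-fg')\cosh^{-13}s\big)'=(g\mathcal Lf-f\mathcal Lg)\cosh^{-13}s .
\end{equation}
Up to $s_2$ we have $v''\le-h$, and so $\mathcal Lv\le-36v$. With $\zeta=\sinh s$, the function
$$
\phi=\zeta-4\zeta^3+\tfrac65\zeta^5+\tfrac4{35}\zeta^7+\tfrac1{105}\zeta^9
$$
solves $\mathcal L\phi=-36\phi$. It is negative at $\zeta^2=0.2735$, where $T^2<0.215$ and $s<0.51$. By \eqref{eq:sturm}, $v\le\varepsilon\phi$ while both are positive. This proves the bound on $T^2$. While $v'>0$, we have $v'\le0.3$ and $v<0.16$, so the solution cannot blow up. Hence $s_1$ exists. It is a simple zero of $u'$, so it is continuous in $\varepsilon$.

For $0\le s\le\min\{s_1,14^{-1/2}\}$ we have $v'\le0.3$, $3v<0.241$ and $\tan3v\le3.06v$. Therefore
$$
\mathcal Lv\ge-12(1+v'^2)\tan3v\ge-40.5v .
$$
On the same interval $13T\ge12.5s$, so $\chi=s-\frac{14}3s^3$ satisfies $\mathcal L\chi+40.5\chi\le-14s^3\le0$. By \eqref{eq:sturm}, $v'\chi\ge v\chi'$ there. Hence $s_1\ge14^{-1/2}$, which gives $T(s_1)>0.26$. It also follows that $v(s_1)\ge\varepsilon\chi(14^{-1/2})$. Thus
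$$
\Lambda(s_1)=15\tan3v(s_1)\ge30\varepsilon/\sqrt{14},
$$
which exceeds $2.2$ when $\varepsilon=0.3$.
\end{proof}

\begin{lemma}\label{lem:shoot}
For some $\varepsilon$, the zero $s_2$ exists, $u$ is defined on a bounded interval $(-s_3,s_3)$, and $u\to\pi/6$ and $u'\to+\infty$ as $s\to s_3$. Moreover, $0<\Lambda<2.2$ on $[s_1,s_3)$ and $T^2\le U(c)$ on $[s_2,s_3)$.
\end{lemma}

\begin{proof}
By \eqref{eq:system}, $c$ is positive and increasing after $s_1$ for as long as $\Lambda>0$.

\begin{claim}\label{cl:top}
If $0<\Lambda\le2.2$ on $[s_1,s]$ and $\Lambda(s)=2.2$, then $\Lambda'(s)>0$.
\end{claim}

\begin{proof}
We have $T>\tau(c)$ at $s_1$. At a point of $[s_1,s]$ where $T=\tau(c)$, Lemma \ref{lem:poly}(i) would give $(T-\tau(c))'>0$. So $T>\tau(c)$ on $[s_1,s]$. Since $G$ increases with $T$, the claim follows from Lemma \ref{lem:poly}(ii).
\end{proof}

\begin{claim}\label{cl:bottom}
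If $\Lambda\ge TW(c)$ on $[s_2,s]$, then $c>0.2$ and $T^2\le U(c)$ on $[s_2,s]$. If in addition $\Lambda=TW(c)$ at $s$, then $(\Lambda-TW(c))'<0$ at $s$.
\end{claim}

\begin{proof}
At $s_2$ we have $b\Lambda=13Tc$, so $13c\ge bW$. This forces $c>0.2$, since $bW\ge2.64$ for $0\le c\le0.2$. Hence $T^2<0.215<U(c)$ at $s_2$. By Lemma \ref{lem:poly}(iv), $c'\ge2.6T$ on $[s_2,s]$. At a point where $T^2=U(c)$ we would have
$$
(U(c)-T^2)'\ge2T\,(1.3\dot U-1+U)>0,
$$
so there is no such point. Finally, where $\Lambda=TW(c)$, the system \eqref{eq:system} gives
$$
b\,(\Lambda-TW(c))'=T^2E-32c-bW .
$$
This is negative by Lemma \ref{lem:poly}(v).
\end{proof}

Follow the solution from $s_1$, and stop it at the first point where
$$
\text{(I)}\quad\Lambda\ge2.2,\qquad\text{or}\qquad\text{(II)}\quad u\ge0\ \text{ and }\ \Lambda\le TW(c).
$$
Up to that point $\Lambda>0$. The two alternatives cannot occur together. Indeed, $TW<3\sqrt{0.215}<2.2$ at $s_2$, and $TW\le2.75\sqrt{0.587}<2.2$ afterwards.

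A solution either satisfies the inequality for $\Lambda$ strictly when it stops, which can happen only at $s_1$ or $s_2$, or it crosses the barrier transversally, by the two claims. The zeros $s_1$ and $s_2$ are simple. So the parameters stopped by (I) and those stopped by (II) form two disjoint open subsets of $(0,0.3]$. The first contains $0.3$, by Lemma \ref{lem:start}. The second contains all small $\varepsilon$: as $\varepsilon\to0$, $u$ tends to $0$ in $C^2[0,1]$, while $s_2<0.51$ and $TW>0.26\cdot1.75$ at $s_2$. By connectedness, there is an $\varepsilon$ whose solution is never stopped.

Fix this $\varepsilon$. After $s_1$ and while $u<0$, we have $13Tc\le b\Lambda<2.2$, so $c<0.66$. The solution therefore continues until it reaches $s_2$. From then on $T^2\le U(c)\le0.587$, so the right endpoint $s_3$ of its domain is finite. The function $p=2.6Tc-0.2b\Lambda$ is bounded. If the increasing function $c$ had a limit less than $1$, then $u'$ and $\tan3u$ would be bounded, and the solution would extend. So $c\to1$. Then $p\to2.6\tanh s_3>0$, and $\tan3u=p/(3\sqrt b)\to+\infty$.
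\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
Take $u$ from Lemma \ref{lem:shoot}, extend it continuously to $[-s_3,s_3]$, and put
$$
\Sigma=\{(\omega,s):\ |s|\le s_3,\ \varphi(\omega)=u(s)\}.
$$
Near $s=\pm s_3$, this is the graph of a function of the distance to a focal set, and the derivative of this function tends to $0$ at the focal set. So $\Sigma$ is a compact embedded $C^1$ hypersurface that is minimal outside a submanifold of codimension $5$. Hence it is stationary, and it is smooth by elliptic regularity. It is not an equator, by \eqref{eq:curv}.

Choose a diffeomorphism $\tilde u\colon(-s_3,s_3)\to(-\pi/6,\pi/6)$ that equals $u$ near the endpoints. Send $(\omega,s)\in\Sigma$ to the point of the gradient line of $\varphi$ through $\omega$ where $\varphi=\tilde u(s)$. Near $s=\pm s_3$ this map is $(\omega,s)\mapsto\omega$, so it gives a diffeomorphism $\Sigma\to\Sp^{13}$.

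It remains to bound the curvatures, and by symmetry we may take $s\ge0$. On $[0,s_1]$ we have $c\le0$, and so
$$
0\le b\Lambda\le-5p\le15\tan3|u(s_1)|=\Lambda(s_1)<2.2 .
$$
Thus $0\le b\Lambda<2.2$ and $T^2<0.215$ on $[0,s_2]$. There \eqref{eq:curv} gives $|A|^2\le(24+3.872)/0.785<36$. On $[s_2,s_3)$, the bound $|A|^2<36$ follows from Lemmas \ref{lem:shoot} and \ref{lem:poly}(iii).

The thirteen principal curvatures have sum zero, and each $\kappa_i$ occurs four times. So $|A|^2\ge(4+\frac{16}9)\kappa_i^2$, and $\kappa_i^2\le81/13<25/4$. On $[0,s_1]$, the two terms of $1.6Tc+0.8b\Lambda$ have opposite signs, so $\kappa_*^2\le1.76^2/0.785<4$. On $[s_1,s_3)$ we have $T^2\le0.35(1+c^2)$, by Lemma \ref{lem:poly}(iii). The Cauchy--Schwarz inequality then gives
$$
(1-T^2)\kappa_*^2\le(1.6Tc+1.76b)^2\le2.56T^2+3.1b\le6.25(1-T^2).\qedhere
$$
\end{proof}

\subsection{The cone is area-minimizing}

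The following is an instance of Lawlor's method \cite{Lawlor}, written in terms of vector fields.

\begin{proposition}\label{prop:minimizing}
Let $\Sigma\subset\Sp^{14}$ be a closed embedded minimal hypersurface with $|A|^2\le36$ and principal curvatures in $[-5/2,5/2]$. Then the cone over $\Sigma$ is area-minimizing.
\end{proposition}

\begin{proof}
By Howard's rolling theorem \cite[Theorem 3]{Howard} (see also \cite[Section 2]{Cui}), the normal injectivity radius of a closed embedded minimal hypersurface of the sphere equals its focal distance. So the signed distance $d$ to $\Sigma$ is smooth where $|d|<\arctan0.4$. Put $t=\tan|d|$. Let $\lambda_1,\dots,\lambda_{13}$ be the principal curvatures at the nearest point of $\Sigma$, for the normal pointing to the given side. Then
$$
H:=-\Delta|d|=\sum_i\frac{\lambda_i+t}{1-t\lambda_i}=13t+(1+t^2)\sum_if(\lambda_i),\qquad f(\lambda)=\frac\lambda{1-t\lambda}.
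$$
Since $f(\lambda)\ge\lambda$, we have $H\ge0$.

Put $K=5/2$ and $K'=72/65$, so that $13KK'=36$. Let $Q$ be the quadratic polynomial that agrees with $f$ at $K$, and to first order at $-K'$. Its leading coefficient is $t(1-tK)^{-1}(1+tK')^{-2}\ge0$, and $f\le Q$ on $[-K,K]$ because $f'''\ge0$. Now $\sum\lambda_i=0$ and $\sum\lambda_i^2\le36$. So $\sum Q(\lambda_i)$ is at most the integral of $Q$ against the measure on $\{-K',K\}$ with mass $13$ and mean $0$, whose second moment is $36$. Since $Q=f$ at these two points,
$$
\sum_if(\lambda_i)\le\frac{36t}{(1-Kt)(1+K't)}\le\frac{36t}{(1-2.5t)(1+1.1t)}.
$$

Let $\psi=7t/(1+1.1t)$. It reaches $\pi/2$ at some $t_0<0.3$. For $0<t\le t_0$ we have $0\le\psi\cot\psi\le1-\psi^2/3\le1-9t^2$. Hence
\begin{align*}
H\cot\psi&\le\frac17\Big(13(1+1.1t)+\frac{36(1+t^2)}{1-2.5t}\Big)(1-9t^2)\\
&\le\frac17\Big(13(1+1.1t-9t^2)+36(1+2.5t-1.75t^2)\Big)\le7+14.9t-25t^2 .
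\end{align*}
The derivative of $\psi$ with respect to $|d|$ is
$$
\psi'=\frac{7(1+t^2)}{(1+1.1t)^2}\le7-14.9t+25t^2 .
$$
Indeed, this inequality is equivalent to $0.5-6.31t+36.971t^2+30.25t^3\ge0$, and the quadratic part has negative discriminant. We have proved that
\begin{equation}\label{eq:lawlor}
0\le\psi'+H\cot\psi\le14 .
\end{equation}

Define a Lipschitz vector field on $\Sp^{14}$ by $Y=\cos\psi\,\nabla d$ where $|d|\le\arctan t_0$, and $Y=0$ elsewhere. On $\R^{15}\setminus\{0\}$ put
$$
Z(\rho\xi)=Y(\xi)-\tfrac1{14}(\dv Y)(\xi)\,\xi,\qquad\rho>0,\ \xi\in\Sp^{14}.
$$
This field is bounded, and it is divergence free on $\R^{15}$ in the sense of distributions. By \eqref{eq:lawlor}, $|\dv Y|\le14\sin\psi$ where $Y\ne0$, so $|Z|\le1$. Away from the vertex, $Z$ is continuous near the cone and equals its unit normal on it. The mollifications of $Z$ are therefore smooth calibrations, and their fluxes through any bounded piece of the cone tend to the area of that piece. By Stokes' theorem, the cone is area-minimizing.
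\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}\label{sub:smoothing}

Let $\mathbf C\subset\R^{15}$ be the cone over the hypersurface $\Sigma$ of Proposition \ref{prop:sphere}. It is area-minimizing by Proposition \ref{prop:minimizing}, which proves the first assertion.

Let $\Omega$ be a component of $\Sp^{14}\setminus\Sigma$. We apply the theorem of Hardt and Simon \cite[Theorem 2.1]{HS} on area-minimizing hypercones with an isolated singularity. It gives a smooth, properly embedded, area-minimizing hypersurface $X$ in the open cone over $\Omega$, with two properties. It meets each ray of that cone exactly once, transversally. Outside a compact set, it is the image of $\mathbf C\setminus B_R$ under a normal graph map $\Psi$, and the differential of $\Psi-{\rm id}$ tends to $0$ at infinity. In particular, $X$ is not flat and is diffeomorphic to $\Omega$. We take $R$ so large that $\Psi$ is bi-Lipschitz.

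By Alexander duality and van Kampen's theorem, $\Omega$ is contractible. The compact manifold $X_0=X\setminus\Psi(\mathbf C\setminus\overline{B_R})$ is a deformation retract of $X$, so it is contractible too. Its boundary $\Psi(R\Sigma)$ is simply connected. A compact contractible smooth manifold of dimension at least $6$ with simply connected boundary is diffeomorphic to a closed ball \cite[\S9]{Milnor}. So there is a diffeomorphism $F$ from the closed unit ball of $\R^{14}$ onto $X_0$. Extend it by
$$
F(x)=\Psi\big(|x|\,\Psi^{-1}(F(x/|x|))\big),\qquad|x|\ge1 .
$$
Then $F\colon\R^{14}\to X$ is a homeomorphism that is locally bi-Lipschitz, and it is bi-Lipschitz outside the unit ball. By Remark \ref{rem:bilip}, it is a lipeomorphism. For $n>14$, take $X\times\R^{n-14}$. \qed

\end{document}
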